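\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pat}[5]{({#1}{#2}{#3}{#4}{#5})}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof that Tur\'an graphs minimize\\ the density of 5-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett, Dudek, Lidick\'y and Pikhurko used flag algebras to prove that, among graphs of edge density $1-\frac1k$ with $k\ge3$ an integer, the balanced complete $k$-partite graph has asymptotically the fewest 5-cycles. We give a one-page proof. It consists of expanding a product of three binomials in the $\pm1$ edge variables of a random pentagon, and using the convexity of $\alpha^2+\alpha\beta+2\beta^2$. It needs no computer calculation, graph limits or eigenvalues. The same argument leads to an elementary proof of the corresponding stability theorem.
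\end{abstract}

\section{Introduction}

The theorems of Mantel~\cite{Man} and Tur\'an~\cite{Tur} tell us how many edges force a graph to contain a given clique. Once this threshold is passed, one would like to know how many copies are forced, and the same can be asked for any fixed graph $H$. Write $\nu_H(G)$ for the number of subgraphs of $G$ isomorphic to $H$, and put $d_H(G)=\nu_H(G)/|V(G)|^{|V(H)|}$. For $p\in[0,1]$, the quantity of interest is
\[
d_H(p)=\lim_{n\to\infty}\min_G d_H(G),
\]
with $G$ ranging over the $n$-vertex graphs that have $(p+o(1))\binom n2$ edges.

For triangles, the work of Goodman~\cite{Goo} gives $6\,d_{K_3}(p)\ge p(2p-1)$. This is sharp at $p=1-\frac1k$, as shown by the \emph{Tur\'an graph} $T_k^n$, the complete $k$-partite graph of order $n$ whose part sizes differ by at most one. The remaining densities turned out to be much harder. They were settled by Razborov~\cite{Raz08} using his flag algebras~\cite{Raz07}, and the result was extended to $K_4$ by Nikiforov~\cite{Nik} and to all cliques by Reiher~\cite{Rei}.

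Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} found the analogue of Goodman's theorem for the 5-cycle. Their proof is a flag algebra certificate. It involves a $6\times6$ positive semidefinite matrix depending on $k$ and one coefficient for each of the 34 graphs on five vertices, and it is checked by computer algebra. Recently Im, Kim and Yang~\cite{IKY} generalized the result to all odd cycles at densities $p\ge\frac23$, and they treat $C_5$ directly for all $p\ge\frac12$. Their proof, the simplest previous one that we know of, is spectral. It decomposes the adjacency operators of the graph and of its complement relative to the constant functions, rewrites a combination of traces and path densities as integrals of polynomials against a spectral measure, and shows that these polynomials are non-negative.

The purpose of this note is to show that for $C_5$ an elementary argument, not much longer than the one for triangles, is enough. We reprove the main theorem of~\cite{BDLP}.

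\begin{theorem}[\cite{BDLP}]\label{thm:main}
For an integer $k\ge3$, let
\begin{equation}\label{eq:p}
p=1-\frac1k\quad\text{and}\quad
\lambda=\frac1{10}-\frac1{2k}+\frac1{k^2}-\frac1{k^3}+\frac2{5k^4}.
\end{equation}
Then $d_{C_5}(p)=\lambda$.
\end{theorem}

We also recover the accompanying stability theorem, without the induced removal lemma used in~\cite{BDLP}.

\begin{theorem}[\cite{BDLP}]\label{thm:stab}
Let $k$, $p$ and $\lambda$ be as in Theorem~\ref{thm:main}. For each $\delta>0$ there exists $\eps>0$ with the following property. If $G$ has order $n\ge1/\eps$, size at least $(p-\eps)\binom n2$, and $d_{C_5}(G)\le\lambda+\eps$, then $G$ can be turned into a copy of $T_k^n$ by changing at most $\delta n^2$ adjacencies.
\end{theorem}

Two ingredients of our proof of Theorem~\ref{thm:main} come from earlier work. First, encoding edges and non-edges by $\pm1$ and expanding is a standard device in the study of common graphs; see~\cite{Tho}, and~\cite{BMN,KL} for related work on odd cycles. Second, the non-negative term that we discard, the density of pentagons with exactly one edge, is the one discarded in~\cite{IKY}. Thus the inequality that remains is equivalent to the $C_5$ case of the strengthened commonality inequality of that paper. Our contribution is its proof. We observe that the relevant quantity is the mean of the product~\eqref{eq:Z} below. This product has only eight terms, all with positive sign, and they can be bounded by a single quadratic form that does not depend on $k$.

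Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:stab} is derived in Section~\ref{sec:stab}, and Section~\ref{sec:general} records what the argument says about other edge densities.

\section{Proof of the main theorem}\label{sec:main}

Given a graph $G=(V,E)$ of order $n$, choose $x_1,\dots,x_5\in V$ independently and uniformly at random, with indices taken modulo 5. Let $t(G)$ be the probability that $x_ix_{i+1}\in E$ for all $i$. Each copy of $C_5$ is traced by ten sequences, and the $x_i$ are distinct with probability $1-O(1/n)$. Hence
\begin{equation}\label{eq:t}
t(G)=10\,d_{C_5}(G)+O(1/n).
\end{equation}

\subsection{Upper bound}

The 5-cycle has $(k-1)^5-(k-1)$ proper colorings with $k$ colors. Therefore
\[
\lim_{n\to\infty}t(T_k^n)=\frac{(k-1)^5-(k-1)}{k^5}=10\lambda .
\]
Since $T_k^n$ has $(p+o(1))\binom n2$ edges, \eqref{eq:t} gives $d_{C_5}(p)\le\lambda$.

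\subsection{Lower bound}

\subsubsection{Preliminaries}

For $x,y\in V$, let $\sigma(x,y)=1$ if $xy\in E$ and $\sigma(x,y)=-1$ otherwise. Throughout, a vertex is regarded as non-adjacent to itself, so $\sigma(x,x)=-1$. Put $\sigma_i=\sigma(x_i,x_{i+1})$, and call $(\sigma_1,\dots,\sigma_5)$ the \emph{pattern} of $(x_1,\dots,x_5)$. For $1\le j\le4$, let
\[
s_j=\E[\sigma_1\cdots\sigma_j]
\]
be the mean sign of a path with $j$ edges. In particular, $s_1=4|E|/n^2-1$.

Define two functions on $V$ by averaging over a uniform vertex $y$:
\[
u(x)=\E_y[\sigma(x,y)],\qquad v(x)=\E_y[\sigma(x,y)\,u(y)].
\]
These are the mean signs of the paths with one and two edges starting at $x$. Conditioning on one vertex of a path, we get
\begin{equation}\label{eq:uv}
\E[u]=s_1,\qquad \E[v]=\E[u^2]=s_2,\qquad \E[uv]=s_3,\qquad \E[v^2]=s_4.
\end{equation}

\subsubsection{The main inequality}

Let $f(s)=\frac14(s+s^2+s^3+s^4)$.

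\begin{lemma}\label{lem:main}
Every graph $G$ with $s_1\ge0$ satisfies $t(G)\ge f(s_1)$.
\end{lemma}

\begin{proof}
Consider the random variable
\begin{equation}\label{eq:Z}
Z=\tfrac18\,(1+\sigma_1)(\sigma_2+\sigma_3)(1+\sigma_4\sigma_5).
\end{equation}
It vanishes unless $\sigma_1=1$, $\sigma_2=\sigma_3$ and $\sigma_4=\sigma_5$, in which case it equals $\sigma_2$. So
\[
\E[Z]=\Pr\pat{+}{+}{+}{+}{+}+\Pr\pat{+}{+}{+}{-}{-}-\Pr\pat{+}{-}{-}{+}{+}-\Pr\pat{+}{-}{-}{-}{-}.
\]
The two middle patterns are rotations of each other, so their probabilities cancel, and
\begin{equation}\label{eq:drop}
t(G)=\E[Z]+\Pr\pat{+}{-}{-}{-}{-}\ge\E[Z].
\end{equation}

On the other hand,
\[
8Z=\sigma_2+\sigma_3+\sigma_1\sigma_3+\sigma_2\sigma_4\sigma_5+\sigma_1\sigma_2+\sigma_3\sigma_4\sigma_5+\sigma_4\sigma_5\sigma_1\sigma_2+\sigma_3\sigma_4\sigma_5\sigma_1 .
\]
The third and fourth terms each correspond to two vertex-disjoint paths in the pentagon, whose signs are independent. Every other term corresponds to a single path. Thus
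\begin{equation}\label{eq:expand}
8\,\E[Z]=2s_1+s_1^2+s_1s_2+(s_2+s_3+2s_4).
\end{equation}
The quadratic form $Q(\alpha,\beta)=\alpha^2+\alpha\beta+2\beta^2$ is positive definite, and hence convex. By~\eqref{eq:uv} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
s_2+s_3+2s_4=\E[Q(u,v)]\ge Q(s_1,s_2)=s_1^2+s_1s_2+2s_2^2 .
\end{equation}
Finally, $s_2=\E[u^2]\ge s_1^2$ and $s_1\ge0$, so \eqref{eq:drop}--\eqref{eq:jensen} give
\[
4\,t(G)\ge s_1+s_1^2+s_1s_2+s_2^2\ge s_1+s_1^2+s_1^3+s_1^4.\qedhere
\]
\end{proof}

If $G$ has $(p+o(1))\binom n2$ edges, then $s_1=1-\frac2k+o(1)$, which is positive for large $n$. Since $f(s)=\frac{1+s}2\cdot s\cdot\frac{1+s^2}2$, we have
\[
f\Bigl(1-\frac2k\Bigr)=\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac2k\Bigr)\Bigl(1-\frac2k+\frac2{k^2}\Bigr)=10\lambda .
\]
Lemma~\ref{lem:main} and~\eqref{eq:t} now yield $d_{C_5}(G)\ge\lambda-o(1)$. This completes the proof of Theorem~\ref{thm:main}.

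\begin{remark}
The first two factors of~\eqref{eq:Z} already give Goodman's bound. On a random triangle, the mean of $\frac14(1+\sigma_1)(\sigma_2+\sigma_3)$ equals $\Pr({+}{+}{+})-\Pr({+}{-}{-})$. It also equals $\frac12(s_1+s_2)$, which is at least $\frac12(s_1+s_1^2)$.
\end{remark}

\section{Stability}\label{sec:stab}

We begin by keeping track of what was lost in the proof of Lemma~\ref{lem:main}. As $Q$ is a quadratic form, the two sides of~\eqref{eq:jensen} differ by exactly $\E[Q(u-s_1,v-s_2)]$. Also, $Q(\alpha,\beta)=\frac78\alpha^2+2(\beta+\frac\alpha4)^2$. Together with the identity in~\eqref{eq:drop}, this shows that every graph with $s_1\ge0$ satisfies
\begin{equation}\label{eq:refined}
t(G)\ge f(s_1)+\Pr\pat{+}{-}{-}{-}{-}+\tfrac7{64}\,\E[(u-s_1)^2].
\end{equation}
The last term measures how irregular $G$ is, because $u(x)=2\deg(x)/n-1$. The next two lemmas show that the middle term controls the distance from $G$ to a complete partite graph. For independent uniform vertices $x,y,z$, let
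\[
\gamma(G)=\Pr(zx\in E,\ xy\notin E,\ yz\notin E).
\]

\begin{lemma}\label{lem:cocherry}
Every graph $G$ satisfies $\gamma(G)^4\le\Pr\pat{+}{-}{-}{-}{-}$.
\end{lemma}

\begin{proof}
Let $h_z(x,y)$ be the indicator of the event defining $\gamma(G)$. For fixed $z$, two applications of the Cauchy--Schwarz inequality give
\[
\bigl(\E_{x,y}[h_z(x,y)]\bigr)^4\le\E_{x,x',y,y'}\bigl[h_z(x,y)\,h_z(x,y')\,h_z(x',y')\,h_z(x',y)\bigr].
\]
Whenever the product on the right is non-zero, $(z,x,y',x',y)$ has pattern $\pat{+}{-}{-}{-}{-}$. Now average over $z$ and use the convexity of the fourth power.
\end{proof}

The proof of the second lemma is a variant of the random pivoting procedure of Ailon, Charikar and Newman~\cite{ACN}.

\begin{lemma}\label{lem:clean}
For every integer $m\ge1$, a graph $G$ of order $n$ can be made complete partite by changing at most $(3m\gamma(G)+1/m)n^2$ adjacencies.
\end{lemma}

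\begin{proof}
Pick independent uniform vertices $w_1,\dots,w_m$. Let $V_i$ consist of the vertices adjacent to all of $w_1,\dots,w_{i-1}$ but not to $w_i$. Let $G'$ be the complete partite graph on $V$ whose parts are the non-empty sets $V_i$ and the single vertices lying in no $V_i$. Pick two further independent uniform vertices $x$ and $y$. It suffices to show that $G$ and $G'$ disagree on $xy$ with probability at most $3m\gamma(G)+1/m$. There are two ways in which they can disagree.

Suppose first that some $V_i$ meets $\{x,y\}$, and take the least such $i$. If $V_i$ contains both vertices, then $xy\in E$ and $w_i$ is adjacent to neither of them. If it contains only one, then $xy\notin E$ and $w_i$ is adjacent to exactly one of them. In both cases, exactly one of $xy$, $xw_i$, $yw_i$ is an edge of $G$. For each of the $m$ values of $i$, this event has probability $3\gamma(G)$.

Otherwise $x$ is adjacent to every $w_i$, and $xy\notin E$. Given $x$, with $\deg(x)=\tau n$, this has probability $(1-\tau)\tau^m\le\frac1m(1-\tau)(1+\tau+\dots+\tau^{m-1})\le\frac1m$.
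\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Consider any sequence of graphs $G$ of order $n\to\infty$ with at least $(p-o(1))\binom n2$ edges and $d_{C_5}(G)\le\lambda+o(1)$. It is enough to show that $G$ is within $o(n^2)$ adjacencies of a copy of $T_k^n$.

We have $s_1\ge2p-1-o(1)>0$ and $t(G)\le f(2p-1)+o(1)$. Since $f$ is continuous and strictly increasing on $[0,1]$, inequality~\eqref{eq:refined} forces
\[
s_1=2p-1+o(1),\qquad \Pr\pat{+}{-}{-}{-}{-}=o(1),\qquad \E[(u-s_1)^2]=o(1).
\]
By the first and third of these, all but $o(n)$ vertices have degree $(p+o(1))n$. By the second and Lemma~\ref{lem:cocherry}, $\gamma(G)=o(1)$. Applying Lemma~\ref{lem:clean} with $m\to\infty$ slowly, we obtain a complete partite graph $G'$ that differs from $G$ in $o(n^2)$ adjacencies.

All but $o(n)$ vertices still have degree $(p+o(1))n$ in $G'$, which means that they lie in parts of size $(1-p+o(1))n$. As $1-p=\frac1k$, there are exactly $k$ such parts when $n$ is large. Reassigning $o(n)$ vertices turns $G'$ into a copy of $T_k^n$ and changes $o(n^2)$ adjacencies.
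\end{proof}

\section{Remarks on other edge densities}\label{sec:general}

Lemma~\ref{lem:main} makes no reference to $k$. For every real $p\in(\frac12,1)$ it gives
\[
10\,d_{C_5}(p)\ge f(2p-1)=p^5-p(1-p)^4,
\]
a bound that is also proved in~\cite{IKY}. If equality holds, then the proof of Theorem~\ref{thm:stab} applies to an extremal sequence, and it produces parts of size $(1-p+o(1))n$ covering all but $o(n)$ vertices. Hence the inequality is strict unless $1/(1-p)$ is an integer. A conjecture for the exact value of $d_{C_5}(p)$ at the other densities is stated in~\cite[Section~4]{BDLP}; our argument does not settle it.

\end{document}
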